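\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\let\scr=\mathcal
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\1{\mathbf 1}
\def\L{\mathrm L}
\def\K{\mathrm K}
\def\M{\mathrm M}
\def\MGL{\mathrm{MGL}}
\def\KGL{\mathrm{KGL}}
\def\MS{\mathrm{MS}}
\def\St{\mathrm{St}}
\def\Sm{\mathrm{Sm}}
\def\Mod{\mathrm{Mod}}
\def\Pic{\mathrm{Pic}}
\def\Vect{\mathrm{Vect}}
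\def\Th{\mathrm{Th}}
\def\id{\mathrm{id}}
\def\pr{\mathrm{pr}}
\def\rk{\mathrm{rk}}
\def\simto{\xrightarrow{\sim}}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the algebraic Conner--Floyd isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Annala, Hoyois and Iwasa that recovers the algebraic K-theory of a qcqs derived scheme from its non-$\A^1$-invariant algebraic cobordism. We compute the homotopy ring of $\MGL\otimes\KGL$ from either side and divide by one ideal. The geometry comes down to blowups of points and two explicit families over $\P^1$. We use neither Grassmannians, nor the universal property of $\MGL$, nor Landweber exactness, and we prove the form of the Snaith theorem that we need.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to give a simpler proof of the \emph{Conner--Floyd isomorphism} of Annala, Hoyois and Iwasa \cite[Theorem 8.11]{AHI}. Let $\MGL$ be their algebraic cobordism spectrum, which is defined without imposing $\A^1$-invariance. Its formal group law $F$ makes $\MGL^{**}(X)$ an algebra over the Lazard ring $\L$, and the law $u+v-\beta uv$ does the same for $\Z[\beta^{\pm1}]$. Write $\K^{p,q}(X)=\K_{2q-p}(X)$ for nonconnective K-theory.

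\begin{theorem}[Conner--Floyd isomorphism, Theorem~\ref{thm:CF}]\label{intro:CF}
Every qcqs derived scheme $X$ satisfies
\[
\MGL^{**}(X)\otimes_\L\Z[\beta^{\pm1}]\simeq\K^{**}(X)
\]
as bigraded rings.
\end{theorem}

The original proof shows that the two sides have the same universal property. For cobordism, it passes through weighted $\A^1$-invariance, a Grassmannian model for the stack of vector bundles, and the universality of $\MGL$ among oriented cohomology theories on compact objects. A Hopf algebroid and Landweber's criterion are then used to show that the left-hand side is a cohomology theory. For K-theory, it relies on the Snaith theorem of Annala and Iwasa \cite[Theorem 5.3.3]{AI}.

We instead compute a single ring in two ways. Let $\KGL$ be the motivic spectrum representing K-theory over $X$, with Bott element $\beta$.

\begin{theorem}[Homotopy of $\MGL\otimes\KGL$, Theorem~\ref{thm:R}]\label{intro:R}
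Let $R=\pi_{**}(\MGL\otimes\KGL)$.
\begin{enumerate}
\item Over $\KGL_{**}$, the ring $R$ is polynomial on generators $b_1,b_2,\dotsc$.
\item Over $\MGL_{**}$, it is obtained by adjoining the coefficients of a series $p(u)=1+p_1u+p_2u^2+\dotsb$, imposing $p(u)p(v)=p(F(u,v))$, and inverting $p_1=-\beta$.
\item The ideals $(b_1,b_2,\dotsc)$ and $(p_2,p_3,\dotsc)$ of $R$ are equal.
\end{enumerate}
\end{theorem}

Theorem~\ref{intro:CF} follows on dividing by this ideal. By (i), the quotient is $\KGL_{**}$. By (ii), it is $\MGL_{**}[\beta^{\pm1}]$ modulo the relation $(1-\beta u)(1-\beta v)=1-\beta F(u,v)$, which says that $F$ is multiplicative. No question of exactness arises, and we do not even have to construct a map $\MGL\to\KGL$.

Both (i) and (ii) come from the oriented homology of the stack of vector bundles (Section~\ref{sec:vect}). We compute it by deforming an extension of bundles to a direct sum over $\P^1$, which takes the place of the Grassmannian model.

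From \cite{AHI} we take only the definitions of the objects in the statement. These include the symmetric monoidal Thom spectrum functor that defines $\MGL$. We do not simplify its construction, but we use only its formal properties, recalled in Section~\ref{sec:MGL}. Apart from standard $\infty$-category theory, the only other inputs are the three basic properties of K-theory listed in Section~\ref{sec:KGL}.

\subsection*{Related work}

The topological theorem is due to Conner and Floyd \cite{CF}. In $\A^1$-homotopy theory, there are proofs by Panin, Pimenov and R\"ondigs \cite{PPR} and by Gepner and Snaith \cite{GS}, which also avoid Landweber exactness but use Grassmannians and the universality of $\MGL$. The model for \cite{AHI} is the proof of Spitzweck and {\O}stv{\ae}r \cite{SO}. The homological version without $\A^1$-invariance was deduced from Atiyah duality in \cite{Atiyah}; for us it follows directly from the same computation (Corollary~\ref{cor:general}).

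We are not aware of an earlier appearance of the deduction above, but its ingredients have a history. The topological analogues of (i) and (ii) are well known; see \cite[Part II]{Adams} and the treatment of Snaith's theorem in \cite[Section 6.5]{Lurie}. Naumann, Spitzweck and {\O}stv{\ae}r \cite{NSO} use $\MGL_{**}(\KGL)$, together with Landweber exactness, to identify $\KGL$ in $\A^1$-homotopy theory. Without $\A^1$-invariance, the oriented cohomology of the stack of vector bundles was computed in \cite{AIvect,AI}, and the oriented homology of $\MGL$ in \cite[Section 7]{AHI}.

Several of our auxiliary arguments are borrowed, and are proved again here in the special cases we need. Proposition~\ref{prop:homotopy} uses the key idea of \cite[Theorem 4.1]{AHI}. Proposition~\ref{prop:pbf} is essentially \cite[Lemma 3.3.5]{AI}. Proposition~\ref{prop:orientation} follows \cite[Proposition 4.14]{AHI}, which in turn adapts an argument of Panin and Smirnov. The deformation in Lemma~\ref{lem:splitting} is the one familiar from \cite{BGS}, and Lemma~\ref{lem:KGL} follows \cite[Section 3]{Hoyois}. Proposition~\ref{prop:snaith} is a homological form of \cite[Theorem 5.3.3]{AI}. Its proof combines the Bass trick used there with the indecomposables of \cite{GS}, in the notation of \cite{RW}.

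\subsection*{Conventions and notation}

All schemes are derived, and $S$ is a fixed qcqs scheme. We let $\Sm_S$ consist of the smooth $S$-schemes of finite presentation; this restriction does not affect Zariski sheaves. A \emph{stack} is a Zariski sheaf of anima on $\Sm_S$, and $\St$ is the $\infty$-topos of stacks. The stack of finite locally free sheaves is $\Vect=\coprod_n\Vect_n$, and $\scr L$ is the universal sheaf on $\Pic=\Vect_1$. The bundle $\P(\scr E)$ classifies invertible quotients of $\scr E$. On $\P^1$ we put $0=[0:1]$ and $\infty=[1:0]$, and we write $T=(\P^1,\infty)$.

Let $\scr C$ be the $\infty$-category of Zariski sheaves of spectra on $\Sm_S$ with \emph{elementary blowup excision}: they take the blowup square of a closed immersion to a cartesian square whenever the immersion is, locally along its image, the zero section of an affine space. The $\infty$-category of \emph{motivic spectra} is the formal inversion $\MS=\scr C[T^{-1}]$. The functor $\St\to\MS$, $X\mapsto X_+$, is symmetric monoidal, preserves colimits, and takes these blowup squares to pushouts. Pointed stacks and objects of $\scr C$ keep their names in $\MS$. Put $\Sigma^{p,q}=\Sigma^{p-2q}T^q\otimes(-)$. The objects $\Sigma^{p,q}U_+$ with $U\in\Sm_S$ are compact generators of $\MS$, because the descent conditions are finite limits and $T$ is compact.

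We write $E_{p,q}(Y)=\pi_{p,q}(E\otimes Y)$ and $E^{p,q}(Y)=[Y,\Sigma^{p,q}E]$, and we abbreviate the bidegree $(2n,n)$ to $n$. For a stack $X$ we put $E_{**}(X)=E_{**}(X_+)$, and we use a tilde for the reduced groups of a pointed stack. A \emph{ring} in $\MS$ is an $\E_\infty$-algebra. The localization $A[w^{-1}]$ of a ring at $w\colon T^n\to A$ is the mapping telescope of $w$, as $T$ is invertible.

\section{\texorpdfstring{$\P^1$}{P1}-homotopy invariance}

Regard $\P^1\times\P^1$ and $\P^2$ as compactifications of $\A^2$, and let $\P^1\subset\P^2$ be the line at infinity.

\begin{lemma}\label{lem:P2}
There is an isomorphism $T\otimes T\simeq\P^2/\P^1$ in $\MS$ that commutes with the integral translations of $\A^2$ and with the exchange of its coordinates.
\end{lemma}

\begin{proof}
The blowup $W$ of $\P^1\times\P^1$ at $(\infty,\infty)$ is also the blowup of $\P^2$ at $[1:0:0]$ and $[0:1:0]$. Its boundary is a chain of three projective lines $D_1,D_0,D_2$. The first blowdown contracts $D_0$ and identifies $D_1,D_2$ with the rulings at infinity. The second contracts $D_1,D_2$ and identifies $D_0$ with the line at infinity. Let $\partial W$ be the stack $D_1\sqcup_SD_0\sqcup_SD_2$. By blowup excision, performing either contraction in both $W$ and $\partial W$ leaves the cofiber unchanged, so that
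\[
T\otimes T\xleftarrow{\sim}W/\partial W\simto\P^2/\P^1.
\]
The translations and the exchange act on the whole construction.
\end{proof}

\begin{proposition}[$\P^1$-homotopy invariance]\label{prop:homotopy}
The maps $0,\infty\colon\1\to\P^1_+$ are homotopic. Hence the restrictions to $0$ and $\infty$ of any map of stacks $\P^1\times X\to Y$ are homotopic in $\MS$.
\end{proposition}

\begin{proof}
Let $\rho\colon T\to T$ be translation by $1$. By Lemma~\ref{lem:P2}, the object $\P^2/\P^1$ is invertible, so its automorphisms commute up to homotopy. The translations by $(1,0)$ and $(1,1)$ are conjugate under $\mathrm{GL}_2(\Z)$, which acts on $\P^2/\P^1$, so they are homotopic. Thus $\rho\otimes\id\simeq\rho\otimes\rho$, and $\rho\simeq\id$.

It follows that the points $0,1\colon\1\to\P^1_+\simeq\1\oplus T$ have the same component in $T$. Their component in $\1$ is the identity, so $0\simeq1$. Composing with the involution $[a:b]\mapsto[b:a]$ gives $\infty\simeq1$.
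\end{proof}

\section{Orientations and projective bundles}

\begin{definition}
An \emph{orientation} of a ring $E$ is a class $c\in E^1(\Pic)$ whose pullback along $\scr O(1)\colon\P^1\to\Pic$ is the canonical class $\theta\colon\P^1_+\to T\to T\otimes E$.
\end{definition}

Fix an oriented ring $E$. Every invertible sheaf $\scr M$ on a stack has a class $c(\scr M)$, and restriction of $\theta$ to $\infty$ shows that $c(\scr O)=0$. On any projective bundle we write $h=c(\scr O(1))$. For invertible sheaves $\scr M_i$ we have
\begin{equation}\label{eqn:relation}
\prod_{i=1}^n\bigl(h-c(\scr M_i)\bigr)=0\quad\text{on}\quad\P(\scr M_1\oplus\dots\oplus\scr M_n).
\end{equation}
Indeed, the $i$th factor vanishes on the open substack $U_i$ where $\scr M_i\to\scr O(1)$ is invertible. The product therefore lifts to the cohomology relative to $\bigcup_iU_i$, which is the whole bundle.

\begin{construction}\label{cst:blowup}
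Let $\pi\colon B=\P(\scr O(1)\oplus\scr O)\to\P^{n-1}$. The quotient $\scr O^n\oplus\scr O\to\pi^*\scr O(1)\oplus\scr O\to\scr O_B(1)$ defines a map $B\to\P^n$, which pulls $\scr O(1)$ back to $\scr O_B(1)$. It is the blowup of the point $[0:\dots:0:1]$, and its exceptional divisor is the zero section $D=\P(\scr O)$ of $\pi$.
\end{construction}

\begin{proposition}[Projective bundle formula]\label{prop:pbf}
Let $\scr E$ be locally free of rank $n\geq1$ on a stack $X$. The powers of $h$ and the projection to $X$ define an isomorphism of $E$-modules
\[
E\otimes\P(\scr E)_+\simto\bigoplus_{i=0}^{n-1}T^i\otimes E\otimes X_+.
\]
Equivalently, $N^{**}(\P(\scr E))=\bigoplus_{i<n}h^iN^{**}(X)$ for every $E$-module $N$.
\end{proposition}

\begin{proof}
The map is natural in $X\in\St_{/\Vect_n}$, and both sides preserve colimits in $X$. As $X$ is a colimit of smooth schemes on which $\scr E$ is trivial, the statement in rank $n$ reduces to the case of $\P^{n-1}\to S$. This is clear for $n=1$, and for $n=2$ it is the definition of an orientation.

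To pass from $\P^{n-1}$ to $\P^n$, apply the rank $2$ case to Construction~\ref{cst:blowup}:
\[
N^{**}(B)=N^{**}(\P^{n-1})\oplus h\,N^{**}(\P^{n-1}).
\]
Since $h$ vanishes on $D$, restriction to $D$ is the projection onto the first summand. Blowup excision thus identifies the second summand with $\tilde N^{**}(\P^n)$. By~\eqref{eqn:relation} we have $h\cdot\pi^*c(\scr O(1))=h^2$, so by induction this summand is $\bigoplus_{i=1}^nh^iN^{**}(S)$.
\end{proof}

\begin{corollary}\label{cor:swap}
The symmetry of $T\otimes T$, viewed as an element of $\pi_{0,0}\1$, maps to $1\in E_{0,0}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:pbf} and~\eqref{eqn:relation}, $E^{**}(\P^2/\P^1)$ is the submodule of $E^{**}(\P^2)$ freely generated by $h^2$. Linear automorphisms fix $h$, so the claim follows from Lemma~\ref{lem:P2}.
\end{proof}

Classes of bidegree $(2n,n)$ in $E$-homology and $E$-cohomology are therefore central. We call an $E$-module $N$ \emph{free} on elements $z_\alpha\in\pi_{2n_\alpha,n_\alpha}N$ if they define an isomorphism $\bigoplus_\alpha T^{n_\alpha}\otimes E\simeq N$. A map between free modules that is bijective on $\pi_{**}$ is an isomorphism. If $E\otimes Y$ is free on the $z_\alpha$, then the K\"unneth formula holds for $E_{**}(Y\otimes-)$, and a class in $N^{**}(Y)$ is the same as a family of values on the $z_\alpha$. In particular, if $z_\alpha^*\in E^{**}(Y)$ is the dual family, then any map $f\colon Y\to A$ satisfies
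\begin{equation}\label{eqn:expansion}
f=\sum_\alpha f_*(z_\alpha)\,z_\alpha^*\quad\text{in}\quad(E\otimes A)^{**}(Y).
\end{equation}

For example, $E\otimes\P^n_+$ is free on the elements $p_0,\dots,p_n$ dual to $1,h,\dots,h^n$. Since $h^{n+1}=0$ by~\eqref{eqn:relation}, every linear embedding $\P^n\to\P^m$ sends $p_i$ to $p_i$. So $E\otimes\P^\infty_+$ is free on all the $p_i$.

\begin{construction}[Chern and Thom classes]\label{cst:thom}
Let $\scr E$ have rank $n$ on $X$. By Proposition~\ref{prop:pbf}, there are unique classes $c_i(\scr E)\in E^i(X)$ such that
\[
t(\scr E)=h^n-c_1(\scr E)h^{n-1}+\dots+(-1)^nc_n(\scr E)
\]
vanishes on $\P(\scr E)$. If $\scr E=\bigoplus_j\scr M_j$, then by~\eqref{eqn:relation} they are the elementary symmetric functions of the $c(\scr M_j)$.

Put $\Th_X(\scr E)=\P(\scr E\oplus\scr O)/\P(\scr E)$. For an $E$-module $N$, the restriction $N^{**}(\P(\scr E\oplus\scr O))\to N^{**}(\P(\scr E))$ is surjective, and its kernel is a copy of $N^{**}(X)$ multiplied by $t(\scr E)$. Hence $t(\scr E)$ lifts uniquely to $\Th_X(\scr E)$, and cap product with it is an isomorphism
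\[
E\otimes\Th_X(\scr E)\simto T^n\otimes E\otimes X_+.
\]
This \emph{Thom isomorphism} is natural in $(X,\scr E)\in\St_{/\Vect_n}$, because $t(\scr E)$ is.
\end{construction}

\section{Homology of the stack of vector bundles}\label{sec:vect}

Let $E$ be an oriented ring. Call a map of stacks $f$ \emph{$E$-split} if the map of $E$-modules $E\otimes f_+$ has a section. Such maps are closed under products and composition, and if $fg$ is $E$-split, then so is $f$.

\begin{lemma}[Splitting principle]\label{lem:splitting}
The following maps are $E$-split:
\begin{enumerate}
\item $\scr O(1)\colon\P^\infty\to\Pic$;
\item $\oplus\colon\Vect_{n-1}\times\Pic\to\Vect_n$, for $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the linear embedding over $\Pic$
\[
j\colon\Pic\times\P^\infty\to W=\colim_m\P_\Pic(\scr L\oplus\scr O^m).
\]
Over a smooth scheme $U$ on which $\scr L$ is trivial, $j$ is the product of $U$ with the shift map $\P^\infty\to\P^\infty$. The shift is linear, so it fixes the basis $(p_i)$. Writing $\Pic$ as a colimit of such $U$, we see that $E\otimes j_+$ is an isomorphism.

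The map $q\colon W\to\Pic$ classifying $\scr O(1)$ has the section $\Pic=\P(\scr L)\to W$. Hence $qj$ is $E$-split. But $qj$ factors through $\P^\infty\to\Pic$.

(ii) Let $\scr E$ be the universal sheaf on $\Vect_n$, and let $X=\P(\scr E)$. The projection $X\to\Vect_n$ is $E$-split by Proposition~\ref{prop:pbf}. On $X$ we have the tautological extension $\scr F\xrightarrow{i}\scr E\to\scr Q$, with $\scr Q$ invertible. Let $s$ be the coordinate section of $\scr O_{\P^1}(1)$ that vanishes at $0$, and let $\scr G$ be the cofiber of
\[
(s,i)\colon\scr F\to\bigl(\scr O_{\P^1}(1)\otimes\scr F\bigr)\oplus\scr E
\]
on $\P^1\times X$. It is an extension of $\scr Q$ by $\scr O_{\P^1}(1)\otimes\scr F$, hence locally free of rank $n$. It restricts to $\scr E$ at $\infty$ and to $\scr F\oplus\scr Q$ at $0$. By Proposition~\ref{prop:homotopy}, the projection $X\to\Vect_n$ is homotopic in $\MS$ to a map that factors through $\oplus$.
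\end{proof}

We keep the name $p_i$ for the image of $p_i$ in $E_i(\Pic)$. Direct sum makes $\Vect_+$ a ring.

\begin{proposition}[Homology of $\Vect$]\label{prop:vect}
The module $E\otimes(\Vect_n)_+$ is free on the monomials of degree $n$ in $p_0,p_1,\dotsc$. In particular, $E_{**}(\Vect)=E_{**}[p_0,p_1,\dotsc]$.
\end{proposition}

\begin{proof}
Let $N$ be the free module on these monomials and $\phi\colon N\to E\otimes(\Vect_n)_+$ the evident map. By Lemma~\ref{lem:splitting}, the direct sum map $(\P^\infty)^n\to\Vect_n$ is $E$-split. The induced map of $E$-modules sends $p_{i_1}\otimes\dots\otimes p_{i_n}$ to $p_{i_1}\dotsm p_{i_n}$, so it factors through $\phi$. Hence $\phi$ has a section.

For a multiset $\lambda=\{i_1,\dots,i_n\}$ with sum $|\lambda|$, the monomial symmetric function $m_\lambda$ is an integral polynomial in the elementary ones. The same polynomial in the Chern classes is a class on $\Vect_n$. Its value on $p_{j_1}\dotsm p_{j_n}$ is $1$ if $\{j_1,\dots,j_n\}=\lambda$, and $0$ otherwise. These classes define a map $E\otimes(\Vect_n)_+\to\prod_\lambda T^{|\lambda|}\otimes E$, whose composite with $\phi$ is the canonical map from the sum to the product. That map is injective on maps out of compact objects. So $\phi$ is bijective on maps out of compact objects, and is an isomorphism.
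\end{proof}

In particular, $E^{**}(\Pic^n)=E^{**}[[c(\scr L_1),\dots,c(\scr L_n)]]$, and the formal group law $F$ of $E$ is defined by $c(\scr L_1\otimes\scr L_2)=F(c(\scr L_1),c(\scr L_2))$.

\begin{corollary}[Homology of $\Pic$]\label{cor:pic}
Under the tensor product of invertible sheaves, $E_{**}(\Pic)$ is the $E_{**}$-algebra generated by central elements $p_i$, subject only to $p_0=1$ and to the identity
\[
p(u)p(v)=p(F(u,v)),\quad\text{where }p(u)=\sum_ip_iu^i.
\]
\end{corollary}

\begin{proof}
The value of $c^k$ on $p_ip_j$ is the coefficient of $u^iv^j$ in $F(u,v)^k$. The identity is therefore the multiplication table of the basis $(p_i)$. An algebra with a basis is presented by its unit and its multiplication table.
\end{proof}

\section{Algebraic cobordism and its homology}\label{sec:MGL}

We first recall the definition of $\MGL$ from \cite[Sections 3 and 7]{AHI}, which uses the formalism of \cite[Section 16]{norms}. Let $\scr K$ be the group completion of $(\Vect,\oplus)$ in $\St$. The slice $\St_{/\scr K}$ is symmetric monoidal under $(X,\xi)\otimes(Y,\eta)=(X\times Y,\xi+\eta)$. The \emph{Thom spectrum functor} is a colimit-preserving symmetric monoidal functor
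\[
\M\colon\St_{/\scr K}\to\MS
\]
whose restriction to $\St_{/\Vect}$ is $(X,\scr E)\mapsto\Th_X(\scr E)$, and $\MGL$ is the ring $\M(\scr K_{\rk=0})$. Everything below holds for any functor $\M$ with these properties.

The ring $\M(\scr K)=\bigoplus_n\M(\scr K_{\rk=n})$ is graded by the rank. It contains the unit $a_0\colon T=\M(S,\scr O)\to\M(\scr K_{\rk=1})$, since $(S,\scr O)$ is invertible. Dividing the canonical map $\Th_\Pic(\scr L)\to\M(\scr K_{\rk=1})$ by $a_0$ gives a class
\[
\tau\in\MGL^1(\Th_\Pic(\scr L)).
\]
For an invertible sheaf $\scr M$, let $\tau(\scr M)$ be its pullback to $\P(\scr M\oplus\scr O)$. This class vanishes on the section at infinity $\P(\scr M)$, and $\tau(\scr O)=\theta$. Let $s_0$ denote the zero section $\P(\scr O)$.

\begin{proposition}[Orientation of $\MGL$]\label{prop:orientation}
The class $x=-s_0^*\tau(\scr L)$ is an orientation of $\MGL$.
\end{proposition}

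This is the orientation used in \cite{AHI}.

\begin{proof}
By Proposition~\ref{prop:homotopy}, $x(\scr O)=-\theta|_0=-\theta|_\infty=0$. Consider Construction~\ref{cst:blowup} with $n=2$. The class $\tau(\scr O(1))+\pi^*x(\scr O(1))$ on $B$ vanishes on $D$, so by blowup excision it comes from a class $w\in\MGL^1(\P^2)$.

The section at infinity of $B$ maps to $\P^2$ as the line $[a:b]\mapsto[a:b:0]$, and there $w$ restricts to $x(\scr O(1))$. The fiber of $\pi$ over $0$ maps as the line $[a:b]\mapsto[0:a:b]$, and there $w$ restricts to $\theta+x(\scr O)=\theta$. These two lines are the restrictions to $\infty$ and $0$ of the multiplication of linear forms
\[
\P^1\times\P^1\to\P^2,\qquad([u:v],[a:b])\mapsto[ua:ub+va:vb].
\]
Hence $x(\scr O(1))=\theta$, by Proposition~\ref{prop:homotopy}.
\end{proof}

\begin{lemma}[Group completion]\label{lem:completion}
Let $\Phi\colon\St_{/\scr K}\to\MS$ be either $\M$ or $(X,\xi)\mapsto X_+$. Then the ring $\Phi(\scr K)$ is the localization of $\Phi(\Vect)$ at the element $\Phi(S,\scr O)\to\Phi(\Vect)$.
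\end{lemma}

\begin{proof}
The functor $\Phi$ is symmetric monoidal and has a right adjoint $\Psi$. For a ring $A$, the stack $\Psi(A)$ is an $\E_\infty$-monoid over $\scr K$. Its global sections are pairs $(\xi,\,w\colon\Phi(S,\xi)\to A)$, and the product multiplies the second components. A ring map $\Phi(\Vect)\to A$ is the same as a map of monoids $\Vect\to\Psi(A)$ over $\scr K$, and likewise for $\scr K$.

Such a map extends to the group completion $\scr K$ if and only if it lands in the invertible sections, and the extension is then unique. Invertibility is local and every section of $\Vect$ is locally $\scr O^n$. So the condition is that the image $(\scr O,w)$ of $\scr O$ be invertible, that is, that $w$ be a unit of $A_{**}$.
\end{proof}

\begin{proposition}[Homology of $\scr K$ and of $\MGL$]\label{prop:MGL}
Let $(E,c)$ be an oriented ring.
\begin{enumerate}
\item $E_{**}(\scr K)=E_{**}[p_0^{\pm1},p_1,p_2,\dotsc]$.
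\item $E_{**}(\MGL)=E_{**}[b_1,b_2,\dotsc]$, where the $b_i\in E_i(\MGL)$ satisfy
\[
x=c+b_1c^2+b_2c^3+\dotsb\quad\text{in}\quad(E\otimes\MGL)^1(\Pic).
\]
\end{enumerate}
In both cases the underlying $E$-module is free on the monomials.
\end{proposition}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:vect} and Lemma~\ref{lem:completion}.

For (ii), let $a_i\in E_{i+1}(\Th_\Pic(\scr L))$ correspond to $p_i$ under the Thom isomorphism; this agrees with the earlier meaning of $a_0$. Consider the direct sum map $(\Pic,\scr L)^{\otimes n}\to\Vect_n$ in $\St_{/\Vect_n}$. By Proposition~\ref{prop:vect}, it identifies $E_{**}(\Vect_n)$ with the $\Sigma_n$-coinvariants of $E_{**}(\Pic^n)$. The Thom isomorphism is natural, so the same holds after applying $\M$. As $\M$ is symmetric monoidal, this says that multiplication induces an isomorphism
\[
\bigl(E_{**}(\Th_\Pic(\scr L))^{\otimes n}\bigr)_{\Sigma_n}\simto E_{**}(\M(\Vect_n)).
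\]
By Corollary~\ref{cor:swap}, the left-hand side has the monomials of degree $n$ in the $a_i$ as a basis. The module $E\otimes\M(\Vect_n)$ is free by the Thom isomorphism, so it is free on these monomials. Lemma~\ref{lem:completion} now shows that $E\otimes\M(\scr K)$ is free on the monomials in $a_0^{\pm1},a_1,a_2,\dotsc$. Its summand of rank zero is thus free on the monomials in $b_i=a_i/a_0$, $i\geq1$.

Finally, $\tau_*(a_i)=b_i$, with $b_0=1$, and the family dual to $(a_i)$ is $(t(\scr L)c^i)$. By~\eqref{eqn:expansion}, we have $\tau=\sum_ib_i\,t(\scr L)c^i$. Now $t(\scr L)=h-c$ and $s_0^*h=0$, so applying $-s_0^*$ gives $x=\sum_ib_ic^{i+1}$.
\end{proof}

\section{Algebraic K-theory and its homology}\label{sec:KGL}

Let $\K$ be the nonconnective K-theory of perfect complexes, a presheaf of $\E_\infty$-ring spectra on $\Sm_S$. We use three standard facts; see \cite{TT,Thomason} for classical schemes and \cite{BGT,CMNN,Khan} for the derived versions.
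\begin{enumerate}[label=(K\arabic*)]
\item $\K$ satisfies Zariski descent and elementary blowup excision, so that it is a commutative algebra in $\scr C$.
\item Multiplication by $\beta=1-[\scr O(-1)]$ identifies $\K(U)$ with the fiber of $\infty^*\colon\K(\P^1_U)\to\K(U)$.
\item For affine $U$, the map $\Vect(U)\to\Omega^\infty\K(U)$ is a group completion.
\end{enumerate}
By (K1) and (K3), we have $\scr K=\Omega^\infty\K$. View $\beta$ as a map $T\to\K$, and let $\KGL=\K[\beta^{-1}]$, the localization being formed in $\MS$.

\begin{lemma}\label{lem:KGL}
The right adjoint of $\scr C\to\MS$ sends the ring $\KGL$ to $\K$. In particular, $\KGL^{**}(S)=\K_*(S)[\beta^{\pm1}]=\K^{**}(S)$.
\end{lemma}

\begin{proof}
Let $\scr D$ be the Bousfield localization of $\Mod_\K(\scr C)$ at the maps $\beta\colon T\otimes N\to N$. It is the initial presentably symmetric monoidal $\infty$-category under $\Mod_\K(\scr C)$ in which $\beta\colon T\otimes\K\to\K$ is an isomorphism. This condition forces $T$ to be invertible, so $\Mod_\KGL(\MS)$ has the same universal property. The image of $\KGL$ in $\scr C$ is therefore the unit of $\scr D$. That unit is $\K$, which is already local by (K2).
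\end{proof}

Let $\iota\colon\Pic\to\scr K$ be the multiplicative map $\scr M\mapsto[\scr M^\vee]$. Its restriction to $\P^1$ is $1-\beta$, so
\begin{equation}\label{eqn:y}
y=\beta^{-1}(1-\iota)\in\KGL^1(\Pic)
\end{equation}
is an orientation of $\KGL$.

\begin{proposition}[Homology of $\KGL$]\label{prop:snaith}
For every oriented ring $E$, the map $\iota$ sends $p_1$ to $-\beta$ and induces an isomorphism of $E_{**}$-algebras
\[
E_{**}(\Pic)[p_1^{-1}]\simto E_{**}(\KGL).
\]
\end{proposition}

\begin{proof}
We first replace the spectrum $\K$ by the stack $\scr K$. For $m\in\Z$, let $\scr K(m)=\Omega^\infty\Sigma^m\K$ and $H^m=\tilde E_{**}(\scr K(m))$. The multiplication of $\K$ makes $\bigoplus_mH^m$ a ring, with product $\circ$, in which homogeneous elements commute up to units. The class $\beta\in H^0$ is central. Let $e\in H^1$ be the class of the unit map $S^1\to\scr K(1)$. Multiplication by $e$ is the map induced by $\Sigma\scr K(m)\to\scr K(m+1)$. Since $\K=\colim_m\Sigma^{-m}\Sigma^\infty\scr K(m)$, we have
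\[
E_{**}(\K)=\colim\bigl(H^0\xrightarrow{e}H^1\xrightarrow{e}\dotsb\bigr).
\]
The pointed map $\beta\colon T\to\scr K$ is null on $\P^1-\{0\}$ and on $\P^1-\{1\}$, where $\scr O(-1)$ is trivial. By Zariski descent, it factors through the suspension of their intersection. Any map from a suspension to $\scr K(0)$ factors through $\Sigma\scr K(-1)$, so $\beta\in e\circ H^{-1}$. Inverting $\beta$ thus inverts $e$, and
\begin{equation}\label{eqn:bass}
H^0[\beta^{-1}]\simto E_{**}(\K)[\beta^{-1}]=E_{**}(\KGL).
\end{equation}

Next, let $Q$ be the cokernel of
\[
\oplus_*-\pr_{1*}-\pr_{2*}\colon E_{**}(\scr K\times\scr K)\to E_{**}(\scr K).
\]
Modulo this image, $(f+g)_*=f_*+g_*$ for all maps $f,g\colon X\to\scr K$. In particular, the base point is killed, so $Q$ is a quotient of $H^0$. It is a quotient ring, by the distributive law in $\scr K$. The map $H^0\to E_{**}(\K)$ factors through $Q$, because the sum on $\scr K=\Omega^\infty\K$ is that of the spectrum $\K$. The isomorphism~\eqref{eqn:bass} therefore factors through the surjection $H^0[\beta^{-1}]\to Q[\beta^{-1}]$, whence $Q[\beta^{-1}]\simeq E_{**}(\KGL)$.

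It remains to compute $Q$. Under direct sum, $E_{**}(\scr K)$ is the ring $E_{**}[p_0^{\pm1},p_1,\dotsc]$ of Proposition~\ref{prop:MGL}(i), with the augmentation $\epsilon$ induced by $\scr K\to S$. By the K\"unneth formula, $Q$ is its quotient by the span of the elements $ab-a\epsilon(b)-\epsilon(a)b$. So $Q$ is the target of the universal derivation at $\epsilon$, and it has basis $p_0,p_1,\dotsc$. In other words, the inclusion $\Pic\to\scr K$ induces a bijection $E_{**}(\Pic)\to Q$. Since $\iota$ is multiplicative and differs from the inclusion by an automorphism of $\Pic$, it induces a ring isomorphism $E_{**}(\Pic)\simeq Q$. Finally, $\iota+\beta$ is constant on $\P^1$, and constant maps kill $p_1$. Hence $\iota_*(p_1)=-\beta$ in $Q$.
\end{proof}

\section{The Conner--Floyd isomorphism}

Let $F$ be the formal group law of $(\MGL,x)$, and let $R=\pi_{**}(\MGL\otimes\KGL)$.

\begin{theorem}[Homotopy of $\MGL\otimes\KGL$]\label{thm:R}
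\leavevmode
\begin{enumerate}
\item $R=\KGL_{**}[b_1,b_2,\dotsc]$.
\item $R=\MGL_{**}[p_1^{\pm1},p_2,\dotsc]/\bigl(p(u)p(v)-p(F(u,v))\bigr)$, where $p(u)=1+\sum_{i\geq1}p_iu^i$, the quotient is by all coefficients of the displayed series, and $p_1=-\beta$.
\item The ideals $(b_1,b_2,\dotsc)$ and $(p_2,p_3,\dotsc)$ of $R$ are equal.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{prop:MGL}(ii) for $(\KGL,y)$. Part (ii) is Proposition~\ref{prop:snaith} and Corollary~\ref{cor:pic} for $(\MGL,x)$.

For (iii), compare the two orientations in $(\MGL\otimes\KGL)^{**}(\Pic)=R[[x]]$. By~\eqref{eqn:y} and~\eqref{eqn:expansion}, we have $1-\beta y=\iota=p(x)$. Together with Proposition~\ref{prop:MGL}(ii), this gives
\[
y=x-\beta^{-1}\sum_{i\geq2}p_ix^i\qquad\text{and}\qquad x=y+\sum_{i\geq1}b_iy^{i+1}.
\]
Restricting to each $\P^n$ shows that these two series are inverse under composition. So one of them is the identity modulo an ideal of $R$ if and only if the other is.
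\end{proof}

\begin{theorem}[Conner--Floyd isomorphism]\label{thm:CF}
Let $I\subset R$ be the ideal of Theorem~\ref{thm:R}(iii). The maps from $\MGL$ and $\KGL$ to $\MGL\otimes\KGL$ induce isomorphisms of bigraded rings
\[
\MGL^{**}(S)\otimes_\L\Z[\beta^{\pm1}]\simto R/I\xleftarrow{\sim}\K^{**}(S).
\]
\end{theorem}

\begin{proof}
The second isomorphism is Theorem~\ref{thm:R}(i) and Lemma~\ref{lem:KGL}. Modulo $I$ we have $p(u)=1-\beta u$. So by Theorem~\ref{thm:R}(ii), $R/I$ is the quotient of $\MGL_{**}[\beta^{\pm1}]$ by the coefficients of
\[
(1-\beta u)(1-\beta v)-\bigl(1-\beta F(u,v)\bigr)=\beta\bigl(F(u,v)-(u+v-\beta uv)\bigr).
\]
As $\L$ is generated by the coefficients of the universal formal group law, this quotient is $\MGL_{**}\otimes_\L\Z[\beta^{\pm1}]$.
\end{proof}

Since $S$ was an arbitrary qcqs derived scheme, this proves Theorem~\ref{intro:CF}. The same argument gives the versions with coefficients.

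\begin{corollary}\label{cor:general}
For compact $Y\in\MS$ and arbitrary $Z\in\MS$, there are natural isomorphisms
\[
\MGL^{**}(Y)\otimes_\L\Z[\beta^{\pm1}]\simeq\KGL^{**}(Y)\qquad\text{and}\qquad\MGL_{**}(Z)\otimes_\L\Z[\beta^{\pm1}]\simeq\KGL_{**}(Z).
\]
\end{corollary}

\begin{proof}
Applying Proposition~\ref{prop:snaith} over every $U\in\Sm_S$ shows that $(\MGL\otimes\Pic_+)[p_1^{-1}]\to\MGL\otimes\KGL$ is an isomorphism. Thus $\MGL\otimes\KGL$ is a filtered colimit of free $\MGL$-modules. It is also a free $\KGL$-module, by Proposition~\ref{prop:MGL}. As $Y$ is compact, we obtain isomorphisms of $R$-modules
\[
[Y,\MGL\otimes Z]_{**}\otimes_{\MGL_{**}}R\simeq[Y,\MGL\otimes\KGL\otimes Z]_{**}\simeq[Y,\KGL\otimes Z]_{**}\otimes_{\KGL_{**}}R.
\]
Divide by $I$, and take $Z=\1$ or $Y=\1$.
\end{proof}

\begin{remark}
Let $\mu\colon\MGL\to\KGL$ be any map of homotopy ring spectra sending $x$ to $y$, such as the one provided by \cite[Section 7]{AHI}. The induced map $R\to\KGL_{**}$ kills the $b_i$, so it is the quotient by $I$. The isomorphism of Theorem~\ref{thm:CF} is therefore the one induced by $\mu$, and it coincides with that of \cite{AHI}.
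\end{remark}

\end{document}
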